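# Short proofs of the local characterizations of the Fischer, Suzuki and orthogonal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pasechnik showed that the graphs of Fischer's sporadic groups, of the Suzuki chain and of the orthogonal groups over GF(3) are determined by their neighbourhoods, up to two known triple covers. He also characterized the extended polar space for $Fi_{22}$. We give short proofs of these theorems. They use no computer and no classification of $\mu$-graphs or hyperovals.

## 1. Introduction and results

Several finite simple groups act on towers of graphs in which each graph is the neighbourhood of a vertex in the next. Assuming a flag-transitive group, Buekenhout and Hubaut [3], Meixner [10] and Soicher [13] characterized such towers. Pasechnik's thesis [11] removed the group from the hypotheses.

The method of [11] is to list the possible common neighbourhoods of two vertices at distance two (the $\mu$-graphs), find how they intersect, and rebuild the graph layer by layer. For the Fischer groups this takes computer calculations, including searches for hyperovals in three polar spaces. We know of no other proofs. Here we obtain the same theorems without listing the $\mu$-graphs.

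Our graphs are simple and need not be finite. We write $\Gamma(x_1,\dots,x_k)$ for the subgraph induced on the common neighbours of the $x_i$, and $\Gamma_2(x)$ for the subgraph at distance two from $x$. We put $x^\perp=\{x\}\cup\Gamma(x)$. The graph $\Gamma$ is *locally* $\Delta$ if every $\Gamma(x)$ is isomorphic to $\Delta$. A *cover* is a map of graphs taking each $x^\perp$ isomorphically onto the closed neighbourhood of the image of $x$.

We consider three towers, in which each graph is locally the preceding one.

- $\Lambda_n^\varepsilon$ is the perpendicularity graph on the $(+)$-points of an $n$-dimensional orthogonal GF(3)-space of discriminant $\varepsilon$.
- $\Phi_1,\dots,\Phi_4$ are the commuting graphs on the 3-transpositions of $U_6(2)$, $Fi_{22}$, $Fi_{23}$, $Fi_{24}$. Here $\Phi_1$ is the collinearity graph of the polar space $H_5(4)$.
- $\Sigma_1,\dots,\Sigma_6$ are the graphs of the Suzuki chain, on $4,14,36,100,416,1782$ vertices.

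The graphs $\Phi_4$ and $\Sigma_6$ have well-known connected antipodal triple covers $3\Phi_4$ and $3\Sigma_6$; see [1, 14].

**Theorem 1.1.** *Let $\varepsilon=1$, $n\ge6$, or $\varepsilon=-1$, $n\ge7$. Every connected locally $\Lambda_n^\varepsilon$ graph is isomorphic to $\Lambda_{n+1}^\varepsilon$.*

**Theorem 1.2.** *A connected locally $\Phi_i$ graph is isomorphic to $\Phi_{i+1}$ if $i=1,2$, and to $\Phi_4$ or $3\Phi_4$ if $i=3$.*

**Theorem 1.3.** *A connected locally $\Sigma_i$ graph is isomorphic to $\Sigma_{i+1}$ if $i=3,4$, and to $\Sigma_6$ or $3\Sigma_6$ if $i=5$.*

An *extended polar space* is a connected system $\Gamma$ of points and blocks whose point residues $\Gamma_x$ are finite nondegenerate polar spaces with thick lines. It *admits extended planes* if there is a nonempty family of point sets, each carrying an extension of a projective plane, that contains $\{x\}\cup\pi$ for every $x$ and every plane $\pi$ of $\Gamma_x$.

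**Theorem 1.4.** *For an extended polar space $\Gamma$ admitting extended planes, exactly one of the following holds.*

*(i) $\Gamma$ is a standard, possibly improper, quotient of an affine polar space over* GF(2).

*(ii) $\Gamma$ is the extended polar space for $Fi_{22}$.*

*(iii) The residues are $Q_5^+(4)$, and each block is on two extended planes.*

**Remark 1.** These are the main theorems of Chapters 2, 5, 4 and 6 of [11], respectively. Theorem 1.2 is stated without the hypothesis on 4-circuits made in Chapter 5, which Chapter 6 removes by computer. We do not treat the separate results of Chapters 3, 7 and 8 on extended quadrangles of order $(3,3)$, hexagons and octagons.

**Remark 2.** Turning triples of vertices into automorphisms and then quoting Fischer's theorem is Pasechnik's plan. The reduction that opens Section 4 follows [3, 8, 11]. Continuing local isomorphisms, as in Section 5, is a discrete form of the classical developing map; compare [5, 9]. Covers of the Fischer graphs were determined by Ronan [12], and diameter bounds from local structure go back to Weetman [16]; we do not use their results.

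What differs from [11] is that the $\mu$-graphs are replaced by three short arguments:

- a reflection argument that bounds the diameter (Proposition 3.1);
- a property of a block of $S(3,6,22)$, which replaces the computer searches (Lemma 4.2);
- the construction of a common cover (Lemma 5.2).

## 2. Preliminaries

The facts we quote about the known graphs and their groups are in [1, 4, 7]. The following graphs are primitive strongly regular, with $\nu$ vertices and eigenvalues $k>\theta>\tau$.

| $\Delta$ | $(\nu,k,\lambda,\mu)$ | $\theta$ | $\tau$ |
|---|---|---|---|
| $\Lambda_6^+$ | (126, 45, 12, 18) | 3 | −9 |
| $\Phi_1$ | (693, 180, 51, 45) | 15 | −9 |
| $\Phi_2$ | (3510, 693, 180, 126) | 63 | −9 |
| $\Phi_3$ | (31671, 3510, 693, 351) | 351 | −9 |
| $\Sigma_3$ | (36, 14, 4, 6) | 2 | −4 |
| $\Sigma_4$ | (100, 36, 14, 12) | 6 | −4 |
| $\Sigma_5$ | (416, 100, 36, 20) | 20 | −4 |

The graphs $\Phi_4$ and $\Sigma_6$ are strongly regular with $\mu=3240$ and $\mu=96$. For $n\ge7$ the graph $\Lambda_n^\varepsilon$ is primitive strongly regular, with $\theta\le3^{\lfloor n/2\rfloor-1}$ and $2\mu\ge3^{n-3}-3^{\lfloor n/2\rfloor-1}$. Hence $\mu>\theta$ for these graphs too.

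If $\Gamma$ is locally such a graph $\Delta$ and $a,b$ are at distance two, then $\Gamma(a,b)$ is a subgraph of $\Gamma(a)\cong\Delta$ of valency $\mu(\Delta)$. We apply the following standard lemma to it.

**Lemma 2.1.** *Let $\Delta$ be primitive strongly regular.*

*(i) Let $X,Y$ be disjoint nonempty induced subgraphs of valency $d$, joined by no edge. Then $d\le\theta$. If $d=\theta$, each vertex outside $X\cup Y$ is adjacent to the same proportion of $X$ as of $Y$.*

*(ii) Let $M$ be an induced subgraph of valency $d$ with $|M|(k-\rho)=\nu(d-\rho)$, where $\rho\in\{\theta,\tau\}$. Then each vertex outside $M$ has $d-\rho$ neighbours in $M$.*

**Proof.** The vectors $\chi_X/|X|-\chi_Y/|Y|$ and $\chi_M-(|M|/\nu)\mathbf1$ are orthogonal to $\mathbf1$. Their Rayleigh quotients are $d$ and $\rho$. On $\mathbf1^\perp$ the quotient lies in $[\tau,\theta]$, and only eigenvectors attain the endpoints. Evaluate the eigenvector equation at an outside vertex. □

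The $\Lambda_n^\varepsilon$ and $\Phi_i$ are commuting graphs of classes of 3-transpositions. Conjugation by a vertex $a$ is an automorphism $r_a$, which we call a *reflection*. It fixes $a^\perp$ pointwise and moves any other vertex $b$ to $a\circ b=aba=bab$. Thus $a\circ b=b\circ a$ and $a\circ(a\circ b)=b$.

**Lemma 2.2.** *Let $\Delta$ be $\Phi_i$, $\Lambda_n^+$ with $n\ge5$, or $\Lambda_n^-$ with $n\ge4$. For nonadjacent $a,b$, the vertex $a\circ b$ is the only vertex other than $a,b$ that is adjacent to all of $\Delta(a,b)$.*

**Proof.** Clearly $a\circ b$ has this property. The first graphs $\Phi_1,\Lambda_5^+,\Lambda_4^-$ are the collinearity graphs of $H_5(4),H_3(4),W_3(2)$, whose hyperbolic lines have three points. For the later graphs, choose $x\in\Delta(a,b)$. Every candidate lies in $\Delta(x)$, where induction applies. □

## 3. Locally 3-transposition graphs

In this section $\Delta$ is $\Phi_1$, $\Phi_2$, or a graph $\Lambda_n^\varepsilon$ as in Theorem 1.1. Thus $\mu>\theta$. Let $\Gamma$ be a connected locally $\Delta$ graph, and consider the following condition.

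**(∗)** If $x,y$ are adjacent and $a,b\in\Gamma(x,y)$ are nonadjacent, then $a\circ b$ is the same vertex in $\Gamma(x)$ as in $\Gamma(y)$.

For $\Delta\ne\Phi_1$ this is automatic. Both candidates lie in $\Gamma(x,y)$ and are adjacent to all of $\Gamma(x,y,a,b)$, so Lemma 2.2 applies in $\Gamma(x,y)$. For $\Delta=\Phi_1$ we prove (∗) in Section 4.

**Proposition 3.1.** *If* (∗) *holds, then $\Gamma$ is the 3-transposition graph of a finite group with no nontrivial solvable normal subgroup.*

**Proof.** *Two vertices at distance two.* Let $a,b$ be at distance two. Since $\mu>\theta$, the graph $\Gamma(a,b)$ is connected by Lemma 2.1(i). By (∗), the vertex $a\circ b$ computed in $\Gamma(x)$ is therefore the same for all $x\in\Gamma(a,b)$. It is the only vertex other than $a,b$ adjacent to all of $\Gamma(a,b)$. In particular, automorphisms of $\Gamma$ preserve $\circ$, and every neighbourhood is closed under $\circ$.

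*The diameter.* Let $v\in\Gamma_2(u)$ and $\Omega=\Gamma(u,v)$. We work with the reflections of $\Gamma(v)\cong\Delta$. Let $W$ consist of the vertices of $\Gamma(v)\setminus\Omega$ with no neighbour in $\Omega$.

For $a\in\Omega$ the reflection $r_a$ preserves $\Omega$, as $\Omega$ is closed under $\circ$. Hence it preserves $W$. If $w\in W$, then
$$r_w(a)=r_a(w)\in W\qquad\text{for all }a\in\Omega .$$
So $\Omega$ and $r_w(\Omega)$ are disjoint subgraphs of valency $\mu$ joined by no edge. This contradicts Lemma 2.1(i), and $W$ is empty.

It follows that $\Gamma$ has diameter two and is finite. It also follows that every edge of $\Gamma$ lies in $x^\perp$ for some $x\in\Gamma(u)$.

*The group.* Let $r_u$ fix $u^\perp$ pointwise and send each $v\in\Gamma_2(u)$ to $u\circ v$. On every $x^\perp$ with $x\in\Gamma(u)$, this involution acts as a reflection of $\Gamma(x)$. It therefore preserves all edges and is an automorphism. Distinct vertices give distinct involutions, since the fixed set $u^\perp$ determines $u$.

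We have $r_ur_vr_u=r_{r_u(v)}$. So $r_ur_v$ has order 2 for adjacent $u,v$. For nonadjacent $u,v$ it has order 3, since $r_u(v)=r_v(u)$.

Let $G$ be the group generated by all $r_u$. The $r_y$ with $y\in\Gamma(u)$ fix $u$ and generate a group transitive on $\Gamma(u)$. As every edge is in a triangle, $G$ is transitive on $\Gamma$.

Let $X$ be a block of imprimitivity with $|X|>1$. If $u,v\in X$ are nonadjacent, choose $x\in\Gamma(u)\setminus\Gamma(v)$. Both $r_x$ and $r_v$ fix a vertex of $X$, so $x=r_vr_x(v)\in X$. Thus $X$ always contains an edge. A vertex of $X$ with one neighbour in $X$ has all its neighbours in $X$, so $X=\Gamma$. Hence $G$ is primitive.

A nontrivial elementary abelian normal $p$-subgroup $N$ would now be transitive. Each product $r_ur_{n(u)}=(r_unr_u)n^{-1}$, with $n\in N$, would lie in $N$. This is impossible, since orders 2 and 3 both occur. □

As in [11], we identify the group by Fischer's theorem.

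**Result 3.2** ([6]; see [7, Theorem 5.1]). *A finite group generated by a class of 3-transpositions and having no nontrivial solvable normal subgroup is, up to centre and with its standard class, one of the following: $\mathrm{Sym}(m)$, $O^\pm_{2m}(2)$, $Sp_{2m}(2)$, $SU_m(2)$, the group of some $\Lambda_m^\delta$, $Fi_{22}$, $Fi_{23}$, $Fi_{24}$, $P\Omega_8^+(2){:}\mathrm{Sym}(3)$, $P\Omega_8^+(3){:}\mathrm{Sym}(3)$.*

**Corollary 3.3.** *If* (∗) *holds, then $\Gamma$ is the successor of $\Delta$ in its tower.*

**Proof.** The last two groups have disconnected commuting graphs. For $Sp_{2m}(2)$ and $SU_m(2)$, the local graph has two vertices with the same closed neighbourhood, whereas $\Delta$ does not. For $\mathrm{Sym}(m)$ and $O^\pm_{2m}(2)$, the reflections of the local graph generate a symmetric group or a symplectic group over GF(2), whereas those of $\Delta$ do not. The remaining graphs $\Lambda_m^\delta$ and $\Phi_j$ have pairwise different valencies. □

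This proves Theorem 1.1, and Theorem 1.2 for $i=2$.

## 4. Extending polar spaces

Let $\Gamma$ be as in Theorem 1.4. Any three points of an extended plane $C$ lie in a block, and $C\setminus\{x\}$ is a plane of $\Gamma_x$ for each $x\in C$. By connectivity, all residues have rank at least 3 and all blocks have the same size $s+2$. The residues are then classical polar spaces over GF($s$) [15].

An extended plane has $(s^2+s+2)(s^2+s+1)/(s+2)$ blocks, so $s+2$ divides 12. Thus $s=2$ or $4$. The first case is covered by earlier work, as it is in [11].

**Result 4.1** ([2, 3]). *An extended polar space whose residues have rank at least 3 and lines of size 3 is a standard, possibly improper, quotient of an affine polar space over* GF(2).

Let $s=4$. Suppose that $\Gamma_x$ contains a singular $PG(3,4)$, and add $x$ to it to obtain an 86-set $X$. Any three points of $X$ lie in an extended plane inside $X$. Hence $X\setminus\{y\}$ is a singular $PG(3,4)$ of $\Gamma_y$ for every $y\in X$. Then $X$ contains $86\cdot85/22$ extended planes, which is not an integer. So all residues have rank 3.

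By connectivity, the number $t+1$ of extended planes on a block is constant. It determines the residue, which lies in a vector space of dimension $d+4$ with a nondegenerate form.

| residue | $Q_5^+(4)$ | $H_5(4)$ | $W_5(4)$ | $H_6(4)$ | $Q_7^-(4)$ |
|---|---|---|---|---|---|
| $t$ | 1 | 2 | 4 | 8 | 16 |
| $d$ | 2 | 2 | 2 | 3 | 4 |

### 4.1. A block of $S(3,6,22)$

Each extended plane is a copy of the unique Steiner system $S(3,6,22)$, whose group is $M_{22}{:}2$. Let $B$ be a block and $A$ its complement. The stabilizer of $B$ induces $\mathrm{Sym}(6)$ on $B$, with a kernel $T\cong2^4$ that is regular on $A$ [4].

In the residue of any $x\in B$, the set $A$ is an affine plane with translation group $T$. For $y\in B\setminus\{x\}$, let $T_{xy}$ be the group of the four translations with direction $y$. These are the elements of $T$ fixing every block on $x$ and $y$, so $T_{xy}=T_{yx}$.

For fixed $x$, the groups $T_{xy}$ partition the nonzero elements of $T$. So for each $g\ne0$, the pairs $xy$ with $g\in T_{xy}$ partition $B$. By the action of $\mathrm{Sym}(6)$, this identifies the 15 nonzero elements of $T$ with the 15 partitions of $B$ into pairs.

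**Lemma 4.2.** *Let points $p_x\in A$, $x\in B$, satisfy $p_x-p_y\in T_{xy}$ for all $x\ne y$. Then all the $p_x$ are equal.*

**Proof.** Let $Z$ be the group of all systems $e_{xy}\in T_{xy}$ with $e_{xy}+e_{yz}=e_{xz}$. We must show that $Z=0$.

If one $e_{xy}$ vanishes, then $e_{xz}=e_{yz}\in T_{xz}\cap T_{yz}=0$ for all other $z$, and the whole system vanishes. Hence $|Z|\le4$, and the simple group $\mathrm{Alt}(6)$ acts trivially on $Z$. In particular, $e_{xy}$ is fixed by a 3-cycle on $B\setminus\{x,y\}$. This 3-cycle permutes the three partitions containing the pair $xy$ cyclically. So $e_{xy}=0$. □

### 4.2. The extended planes on a block

Fix a block $B$. Let $C_0,\dots,C_t$ be the extended planes on $B$, and put $A_j=C_j\setminus B$.

For $x\in B$, let $L$ be the 2-dimensional subspace corresponding to the line $B\setminus\{x\}$ of $\Gamma_x$. A complement $U$ of $L$ in $L^\perp$ has dimension $d$. It contains exactly one point $\langle v_j\rangle$ of each $A_j$, and these points span $U$. We call this tuple of points an *$x$-transversal*.

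Choose a set $I$ of $d$ indices such that the $v_i$, $i\in I$, form a basis of $U$. This property of $I$ does not depend on $U$. Any choice of points in the $A_i$, $i\in I$, extends to exactly one $x$-transversal.

**Lemma 4.3.** *The set of $x$-transversals does not depend on $x\in B$.*

**Proof.** Let $y\in B\setminus\{x\}$. The blocks and extended planes on $x$ and $y$ form a generalized quadrangle $Q$. It is $y^\perp/y$ in $\Gamma_x$ and also $x^\perp/x$ in $\Gamma_y$. The block $B$ is a point of $Q$, and the $C_j$ are the lines on it.

Project an $x$-transversal to $Q$ by joining each of its points to $x$ and $y$. This replaces $U$ by $(U+y)/y$, which is an arbitrary complement of $B$ in $B^\perp$. These complements are the spaces $\{B,B'\}^\perp$, where $B'$ is a point of $Q$ not collinear with $B$. So the projections are exactly the traces $\{B,B'\}^\perp$ of $Q$. By symmetry, the same holds for $y$-transversals.

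A set $I$ of $d$ indices gives a basis if and only if every trace is determined by its points on the lines $C_i$, $i\in I$. This is a property of $Q$, so the same $I$ serves for all points of $B$.

Now fix a point in each $A_i$, $i\in I$. For each $x\in B$, let $\sigma_x$ be the $x$-transversal through these points. Then $\sigma_x$ and $\sigma_y$ project to the same trace. Hence their points in $A_j$ differ by an element of $T_{xy}$. By Lemma 4.2, applied in each $C_j$, all the $\sigma_x$ coincide. □

**Lemma 4.4.** *We have $t\le2$.*

**Proof.** There are isomorphisms $C_j\to C_0$ fixing $B$ pointwise. They let us regard one group $T$, with one family of subgroups $T_{xy}$, as acting on all the $A_j$. Take one transversal as origin, so that transversals become tuples $(s_0,\dots,s_t)\in T^{t+1}$.

In $\Gamma_x$, write the origin as $(\langle v_j\rangle)$ and let $U$ be its span. The point $\langle v_j+\ell\rangle$, $\ell\in L$, has coordinate $\kappa_j(\ell)$. Here $\kappa_j:L\to T$ is an additive bijection taking each point $y$ of $L$ onto $T_{xy}$. The transversals are the tuples $(\langle v_j+f(v_j)\rangle)$, where $f:U\to L$ is linear. If $v_j=\sum_{i\in I}\alpha_{ji}v_i$, they are therefore given by
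$$s_j=\sum_{i\in I}\beta_{ji}s_i,\qquad \beta_{ji}=\kappa_j\alpha_{ji}\kappa_i^{-1},$$
with the $s_i$, $i\in I$, arbitrary.

Each $\beta_{ji}$ is zero or invertible, and it preserves $T_{xy}$ for all $y$. By Lemma 4.3 it does not depend on $x$. So it preserves all fifteen groups $T_{xy}$ and their intersections. Every subgroup of order 2 is such an intersection, so $\beta_{ji}$ is $0$ or $1$.

Thus each $s_j$ is the sum of the $s_i$ over a subset of $I$. The $v_j$ are pairwise independent, so these subsets are nonempty and distinct. Hence $t+1\le2^d-1$, which excludes the last three columns of the table. □

If $t=1$, we are in case (iii). From now on $t=2$, and the transversals are hyperbolic lines of $H_5(4)$.

**Lemma 4.5.** *Let $a,b$ be noncollinear points of $\Gamma_x$, both collinear with $y$. Then the hyperbolic line $ab$ is the same in $\Gamma_x$ as in $\Gamma_y$.*

**Proof.** The blocks on $x,y,a$ and on $x,y,b$ are noncollinear points of the quadrangle on $x$ and $y$. Let $B$ be a point of the quadrangle collinear with both. In either residue, the hyperbolic line $ab$ is the transversal at $B$ through $a$ and $b$. Apply Lemma 4.3. □

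**Lemma 4.6.** *Any three pairwise adjacent points lie in a block.*

**Proof.** Suppose that $a,b,x$ do not. In $\Gamma_a$, write $x=\langle e\rangle$ and $U=\{x,b\}^\perp$. Then $U$ is a nondegenerate Hermitian space of dimension 4. Let $S$ be the set of points collinear with both $a$ and $b$ in $\Gamma_x$.

Each block on $a,x$ contains exactly one point of $S$. So for each nonzero isotropic $v\in U$ there is a unique $g(v)\in\mathrm{GF}(4)$ with $\langle v+g(v)e\rangle\in S$.

The set $S$ is closed under hyperbolic lines in $\Gamma_x$, hence also in $\Gamma_a$ by Lemma 4.5. This gives
$$g(v+v')=g(v)+g(v')\qquad\text{whenever }(v,v')=1 .$$
Choose an isotropic basis $v_1,\dots,v_4$ of $U$ with $(v_i,v_j)=1$ for $i\ne j$. It exists because this Gram matrix is nonsingular. Either some $g(v_i)$ is zero, or two of them are equal and then $g(v_i+v_j)=0$. In both cases $S$ contains a point $w$ of $U$.

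The points $a,b,x$ are pairwise collinear in $\Gamma_w$. Hence they lie in an extended plane, and so in a block. This is a contradiction. □

### 4.3. Final part of the proof

By Lemma 4.6 the point graph of $\Gamma$ is locally $\Phi_1$, and by Lemma 4.5 it satisfies (∗). By Corollary 3.3 it is $\Phi_2$. The blocks are the sets $X^{\perp\perp}$ for triangles $X$, so the graph determines $\Gamma$. The three cases of Theorem 1.4 differ in $s$ or in $t$, and that theorem is proved.

Now take any connected locally $\Phi_1$ graph. For a triangle $X$ and any $x\in X$, the set $X^{\perp\perp}$ consists of $x$ and a line of the polar space on the neighbours of $x$. These 6-sets are thus the blocks of an extension of $H_5(4)$, with the maximal cliques as extended planes. This proves Theorem 1.2 for $i=1$.

## 5. The Suzuki chain and $Fi_{24}$

Covers in our sense are the covering maps of clique complexes. So each connected graph has a universal cover, and graphs with a common connected cover have the same universal cover. Distinct vertices in one fibre are at distance at least 4, since neighbourhoods are mapped injectively and triangles lift to triangles.

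### 5.1. Covers of the known graphs

**Lemma 5.1.** *Let $\Sigma$ be $\Sigma_4$, $\Sigma_5$, $\Sigma_6$ or $\Phi_4$. Its universal cover $\tilde\Sigma$ is $\Sigma_4$, $\Sigma_5$, $3\Sigma_6$ or $3\Phi_4$, respectively. The only graphs covered by $\tilde\Sigma$ are $\tilde\Sigma$ and $\Sigma$.*

**Proof.** Let $\Sigma$ be locally $\Delta$. The parameters $k,\lambda,\mu,\theta,\tau$ below are those of $\Delta$. For $v\in\Sigma_2(u)$, the subgraph $M=\Sigma(u,v)$ of $\Sigma(v)\cong\Delta$ has valency $\mu$. It has $12$, $20$, $96$ or $3240$ vertices, respectively.

Lemma 2.1(ii) applies, with $\rho=\theta$ in the first two cases and $\rho=\tau$ in the last two. Hence each vertex of $\Sigma(v)\setminus M$ has a neighbour in $M$. In the first two cases $\mu>\theta$, so $M$ is connected. In the last two $\mu=\theta$, and Lemma 2.1(i) applies with equality. Thus in all cases:

**(†)** Each vertex of $\Sigma(v)\setminus M$ has a neighbour in every component of $M$.

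In the last two cases, an edge of $M$ lies in $\mu(\Sigma_4)=12$ or $\mu(\Phi_2)=126$ triangles of $M$. A component therefore has at least $2\cdot20-12=28$ or $2\cdot351-126=576$ vertices. So $M$ has at most five components.

Let $p:\tilde\Sigma\to\Sigma$ be the universal cover, and put $D=p^{-1}(\Sigma_2(u))$. We claim that $D$ is connected. A path between two vertices of $D$ can be made to avoid $p^{-1}(u)$, because $\Delta$ is connected. For a vertex over $\Sigma(u)$, its neighbours in $D$ form a second subconstituent of $\Delta$. This has valency $k-\mu>\theta$, so it is connected by Lemma 2.1(i). Two adjacent vertices over $\Sigma(u)$ have a common neighbour in $D$, since $k>\lambda+1$. So the path can be moved into $D$, which proves the claim.

Fix $\tilde u$ over $u$. Let $\tilde v\in D$ lie over $v$ and have a common neighbour $\tilde x$ with $\tilde u$. Let $\Omega$ be the component of $\Sigma(u,v)$ containing $p(\tilde x)$. Lifting one edge at a time, we see that $\Omega$ lifts to a set $\tilde\Omega$ of common neighbours of $\tilde u$ and $\tilde v$. By (†), every neighbour of $\tilde v$ in $D$ has a neighbour in $\tilde\Omega$. As $D$ is connected, all of $D$ is at distance two from $\tilde u$.

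Thus every vertex over $v$ is attached in this way to a component of $M$. Different vertices are attached to different components, because a vertex of $\tilde\Omega$ has only one neighbour over $v$. So $p$ has degree 1 in the first two cases and degree at most 5 in the last two. In the last two it factors through the triple cover, and therefore equals it.

Finally, we have shown that vertices in different fibres of $p$ are at distance at most 3. So the fibres of any covering map from $\tilde\Sigma$ partition the fibres of $p$ into parts of one common size. As the fibres of $p$ have size 1 or 3, the last statement follows. □

### 5.2. Continuation of local isomorphisms

Let $\Gamma,\Gamma'$ be connected locally $\Delta$ graphs. A *chart at* $x\in\Gamma$ is a pair $(x,\varphi)$, where $\varphi$ is an isomorphism from $x^\perp$ onto the closed neighbourhood of a vertex $\varphi(x)$ of $\Gamma'$. Call charts $(x,\varphi)$ and $(y,\psi)$ adjacent if $x,y$ are adjacent and $\varphi=\psi$ on $x^\perp\cap y^\perp$. Let $\Xi$ be the resulting graph.

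**Lemma 5.2.** *Suppose that for each chart $\xi=(x,\varphi)$ the graph $\Xi(\xi)$ is nonempty, and that $(y,\psi)\mapsto y$ maps each of its components isomorphically onto $\Gamma(x)$. Then $\Gamma$ and $\Gamma'$ have a common connected cover.*

**Proof.** Form a graph on the pairs $(\xi,K)$, where $K$ is a component of $\Xi(\xi)$. Join $(\xi,K)$ to $(\eta,K')$ when $\eta\in K$ and $\xi\in K'$.

In a triangle of $\Xi$, any two vertices lie in one component of the neighbourhood of the third. Hence the neighbourhood of $(\xi,K)$ is a copy of $K$. The maps sending $(\xi,K)$ to $x$ and to $\varphi(x)$ are therefore covers of $\Gamma$ and $\Gamma'$. Take a connected component. □

By Lemma 5.1, it remains to verify this hypothesis for $\Delta=\Sigma_3,\Sigma_4,\Sigma_5,\Phi_3$, with $\Gamma'$ the successor of $\Delta$.

### 5.3. Proof of Theorem 1.3

The automorphism groups of $\Sigma_1,\dots,\Sigma_5$ are $\mathrm{Sym}(4)$, $PGL_2(7)$, $G_2(2)$, $J_2{:}2$ and $G_2(4){:}2$. Each is transitive. For $2\le i\le5$, the vertex stabilizer in $\mathrm{Aut}(\Sigma_i)$ is the preceding group, acting faithfully on the neighbours. Hence:

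**(‡)** For $2\le i\le5$, an isomorphism between closed neighbourhoods in two copies of $\Sigma_i$, taking centre to centre, extends to exactly one isomorphism of the copies.

Let $\Delta=\Sigma_i$ with $3\le i\le5$, and let $\xi=(x,\varphi)$ be a chart. For $y\in\Gamma(x)$, apply (‡) to the closed neighbourhood of $x$ in $\Gamma(y)$. It gives exactly one chart $(y,\varphi_y)$ adjacent to $\xi$.

Let $y,z\in\Gamma(x)$ be adjacent. Both $\varphi_y$ and $\varphi_z$ map $\Gamma(y,z)\cong\Sigma_{i-1}$ onto $\Gamma'(\varphi(y),\varphi(z))$. Both agree with $\varphi$ on $y$, on $z$, and on the closed neighbourhood of $x$ in $\Gamma(y,z)$. By (‡) for $\Sigma_{i-1}$, the two charts are adjacent. Thus $\Xi(\xi)$ maps isomorphically onto $\Gamma(x)$, and Lemmas 5.2 and 5.1 finish the proof. □

### 5.4. Proof of Theorem 1.2 for $i=3$

We have $\mathrm{Aut}(\Phi_3)=Fi_{23}$ and $\mathrm{Aut}(\Phi_2)=Fi_{22}{:}2$. The stabilizer of a vertex $\infty$ of $\Phi_3$ induces $Fi_{22}$ on $\Phi_3(\infty)=\Phi_2$. In both graphs, $r_a$ is the only nontrivial automorphism fixing $a^\perp$ pointwise.

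Let $xy$ be an edge of a locally $\Phi_3$ graph $\Gamma$. The isomorphisms $\Gamma(x,y)\to\Phi_2$ form two cosets of $Fi_{22}$. One of them, $o(x,y)$, consists of the restrictions of the isomorphisms $\Gamma(x)\to\Phi_3$ that take $y$ to $\infty$.

**Lemma 5.3.** *We have $o(x,y)\ne o(y,x)$.*

**Proof.** Otherwise there is an isomorphism $\alpha:\Gamma(x)\to\Gamma(y)$ that takes $y$ to $x$ and fixes $\Gamma(x,y)$ pointwise. Let $abc$ be a triangle in $\Gamma(x,y)$. In the polar space $\Gamma(a,b,c)\cong\Phi_1$, choose a point $d$ collinear with $x$ and $y$ but not on the line $xy$. Let $e$ be a third point of the line $xd$.

Then $d,e\in\Gamma(x,y)$ and $\Gamma(x,a,b,c,d)\subseteq e^\perp$. Applying $\alpha$ gives $\Gamma(y,a,b,c,d)\subseteq e^\perp$. So $e$ is also on the line $yd$. But the lines $xd$ and $yd$ meet only in $d$. □

Let $\xi=(x,\varphi)$ be a chart and $y\in\Gamma(x)$. Put $x'=\varphi(x)$ and $y'=\varphi(y)$. Composition with $\varphi$ carries $o(x',y')$ to $o(x,y)$. By Lemma 5.3 it also carries $o(y',x')$ to $o(y,x)$. Hence there is a chart at $y$ adjacent to $\xi$. There are exactly two, and they differ by the reflection $r_x$ of $\Gamma(y)$.

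Let $y,z\in\Gamma(x)$ be adjacent, and take charts at $y$ and $z$ adjacent to $\xi$. On $\Gamma(y,z)\cong\Phi_2$ they differ by an automorphism fixing $x$ and its neighbours, that is, by $1$ or $r_x$. So each of the two charts at $y$ is adjacent to exactly one of the two at $z$.

Let $yzw$ be a triangle in $\Gamma(x)$, and suppose that charts in $\Xi(\xi)$ at $z$ and $w$ are adjacent to the same chart at $y$. Then they agree on $\Gamma(y,z,w)\cong\Phi_1$, where $r_x$ acts nontrivially. So they are adjacent to each other.

Thus $\Xi(\xi)\to\Gamma(x)$ is a cover. Each component of $\Xi(\xi)$ is locally $\Phi_2$, and so is isomorphic to $\Phi_3$ by Section 3. Comparing numbers of vertices, we see that it maps isomorphically onto $\Gamma(x)$. Lemmas 5.2 and 5.1 now give $\Gamma\cong\Phi_4$ or $\Gamma\cong3\Phi_4$. □
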